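\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,times}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{remark}[Thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\vph}{\varphi}
\newcommand{\vpi}{\varpi}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\dv}{\underline{\dim}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\md}{mod}
\def\proof{\medskip\noindent{\it Proof --- \ }}
\def\cqfd{\hfill$\Box$\bigskip}

\begin{document}

\title{\bf A short proof of Leclerc's theorem\\ on strata of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
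\maketitle

\begin{abstract}
Leclerc proved that the coordinate ring of an open Richardson variety of type $A$, $D$, $E$
contains a cluster algebra of full rank, categorified by modules over a preprojective algebra.
We give a short proof which needs no reduced word, no explicit cluster-tilting module, and no
prior knowledge of the case of unipotent cells. The coproduct formula for the cluster character
identifies the frozen variables, and the product formula computes the rank.
\end{abstract}

\section{Introduction}

\subsection{}
Throughout, $G$ is a simply connected simple complex group of type $A$, $D$ or $E$, with opposite
Borel subgroups $B=HN$ and $B^-=HN^-$. Its Weyl group $W$ has length function $\ell$ and longest
element $w_0$. The group $G$ acts on the right on $X=B^-\backslash G$. For $w\in W$, the point
$p_w=B^-w$ has orbits $C_w=p_wN^-$ and $C^w=p_wN$. For $v\le w$ in the Bruhat order, the
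\emph{open Richardson variety}
\[
\RR_{v,w}=C^v\cap C_w
\]
is non-empty and irreducible, of dimension $\ell(w)-\ell(v)$ \cite{KL,D}.

\subsection{}
Let $\La$ be the preprojective algebra of the same type as $G$. Geiss, Leclerc and Schr\"oer
attached to each $\La$-module $M$ a function $\vph_M\in\C[N]$, and used these functions to
categorify a cluster structure on $\C[\RR_{e,w}]$ \cite{GLS6}. Building on that work and on
\cite{BIRS}, Leclerc \cite{Le} obtained the following.

\begin{Thm}[Leclerc]\label{thm-intro}
Let $v\le w$. A Frobenius subcategory $\CC_{v,w}$ of $\md(\La)$ gives rise to a cluster subalgebra
$\tR_{v,w}$ of $\C[\RR_{v,w}]$, whose clusters have $\dim\RR_{v,w}$ elements, frozen variables included.
\end{Thm}

We give a simpler proof of this theorem in its full five-part form \cite[Theorem 4.5]{Le},
which is Theorem~\ref{thm-main} below.

\subsection{}
Much has been added to the subject since \cite{Le}. Kalck \cite{Ka} studied the projective objects
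of $\CC_{v,w}$ through torsion pairs. M\'enard \cite{Me} reached a cluster-tilting object by an
explicit mutation algorithm, and Cao and Keller \cite{CaK} deduced from his work and Leclerc's that
$\C[\RR_{v,w}]$ is an upper cluster algebra. Cluster structures on the whole ring were constructed
in \cite{CGGLSS,GLSB} by geometric methods, which do not involve $\CC_{v,w}$. Leclerc's seed is
compared with other seeds in \cite{SSB} for type $A$, and in \cite{Bi} in general. To our knowledge,
the works which use Theorem~\ref{thm-main} take it from \cite{Le}, and that paper contains the closest
earlier proof.

\subsection{}
Our argument departs from \cite{Le} in four places.
\begin{itemize}
\item[(a)] The description of $\C[\RR_{v,w}]$ by invariants, which occupies \cite[\S2]{Le}, follows
in a few lines from a product decomposition of Kazhdan and Lusztig.
\item[(b)] We define the categories by the sign of a linear form, as in \cite{BKT}. Their projective
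objects are matched with generalized minors by reading off one extreme term of $\vph_M(xy)$. The
functors $\mathcal{E}_w$, $\mathcal{E}^\dag_w$ of \cite{Le} and their braid relations are not needed.
\item[(c)] A count of irreducible components replaces the appeal to the main theorems of \cite{GLS6}.
\item[(d)] In \cite{Le} the rank is found by building a cluster-tilting module from a reduced word
and a subexpression, and then examining filtrations of its summands. We show by a short induction
that the summands of \emph{any} cluster-tilting module give a transcendence basis of the function
field of $\RR_{v,w}$.
\end{itemize}
No result of \cite{Le} or \cite{GLS6} enters the proof. What we quote about $\La$ is stated in
\S\ref{ss-facts}, \S\ref{ss-BIRS} and \S\ref{ss-finite}, and consists of general facts in which $v$ and
$w$ do not appear. The theorem is proved for every choice of initial cluster-tilting object, hence for
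Leclerc's choice. We do not discuss his explicit formula for that seed, or his conjecture that
$\tR_{v,w}$ is always the whole ring.

Section~\ref{s-geom} carries out (a) and Section~\ref{s-cat} carries out (b). Section~\ref{s-alg}
contains (c), (d) and the main theorem. Section~\ref{s-ex} gives an example.

\section{The strata as double quotients}\label{s-geom}

\subsection{}
Put $N(w)=N\cap w^{-1}N^-w$ and $N'(w)=N\cap w^{-1}Nw$. Multiplication is an isomorphism of varieties
\begin{equation}\label{eq-NN}
N(w)\times N'(w)\stackrel{\sim}{\longrightarrow}N.
\end{equation}
We write $A_{v,w}={}^{N(v)}\C[N]^{N'(w)}$ for the ring of functions invariant under left translation
by $N(v)$ and right translation by $N'(w)$.

Let $\alpha_i$ and $\vpi_i$ $(i\in I)$ be the simple roots and the fundamental weights, and let $(-,-)$
be the $W$-invariant form with $(\vpi_i,\alpha_j)=\delta_{ij}$. Conjugation by $H$ grades $\C[N]$ by
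$\bigoplus_i\mathbb{N}\alpha_i$. Fix a basis of weight vectors in the simple $G$-module $L(\vpi_i)$. For
$\gamma,\delta\in W\vpi_i$, the \emph{generalized minor} $\De_{\gamma,\delta}(g)$ is the matrix entry of
$g$ in the row of weight $\gamma$ and the column of weight $\delta$. Its restriction to $N$ has degree
$\gamma-\delta$. Minors will only matter up to a non-zero scalar, and $\doteq$ denotes equality up to such
a scalar. Recall that $g\in B^-N$ if and only if $\De_{\vpi_i,\vpi_i}(g)\ne0$ for all $i$ \cite{FZ}.
With representatives $\dot v,\dot w\in G$ of $v,w$, set
\[
D_{v,w}(x)=\prod_{i\in I}\De_{v^{-1}\vpi_i,\,w^{-1}\vpi_i}(x)
\doteq\prod_{i\in I}\De_{\vpi_i,\vpi_i}(\dot vx\dot w^{-1}),\qquad(x\in N).
\]
The second expression shows that $D_{v,w}\in A_{v,w}$, because $\dot vN(v)\dot v^{-1}\subseteq N^-$ and
$\dot wN'(w)\dot w^{-1}\subseteq N$.

\subsection{}
The first step of the next proof is the decomposition of \cite[Lemma A.4]{KL}.

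\begin{Prop}\label{prop-geom}
If $v\le w$, then $D_{v,w}\neq0$ and $\C[\RR_{v,w}]\simeq A_{v,w}[D_{v,w}^{-1}]$.
\end{Prop}

\proof
The group $w^{-1}Nw$ acts simply transitively on the open subset $\Omega=B^-\backslash B^-Nw$ of $X$.
As a variety, this group is the product of its subgroups $w^{-1}Nw\cap N^-$ and $N'(w)$, and the orbit of
$p_w$ under the first one is $C_w$. So the action gives an isomorphism $C_w\times N'(w)\to\Omega$. Since
$C^v$ is stable under $N'(w)$, it restricts to an $N'(w)$-equivariant isomorphism
\[
\RR_{v,w}\times N'(w)\stackrel{\sim}{\longrightarrow}C^v\cap\Omega .
\]
The map $x\mapsto p_vx$ identifies $N(v)\backslash N$ with $C^v$. We have $p_vx\in\Omega$ if and only if
$\dot vx\dot w^{-1}\in B^-N$, that is, $D_{v,w}(x)\ne0$. Hence $D_{v,w}\neq0$, because $\RR_{v,w}$ is
non-empty, and $\C[C^v\cap\Omega]={}^{N(v)}\C[N][D_{v,w}^{-1}]$. Now take $N'(w)$-invariants.
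\cqfd

\section{Frobenius categories from linear forms}\label{s-cat}

\subsection{}\label{ss-facts}
The algebra $\La$ is the path algebra of the double of the Dynkin diagram, modulo the relations
$\sum_{t(a)=i}\varepsilon(a)\,aa^*=0$ for $i\in I$. Here $a:s(a)\to t(a)$ has reverse arrow $a^*$, and
$\varepsilon(a)=-\varepsilon(a^*)=\pm1$. It is finite-dimensional and selfinjective. All modules are
finite-dimensional. We denote by $S_i$ the simple modules and by $Q_i$ their injective envelopes, and we put
$Q=\bigoplus_iQ_i$. Dimension vectors are read in the root lattice, with $\dv S_i=\alpha_i$. We abbreviate
$[L,M]=\dim\Hom(L,M)$, so that $[M,Q_i]=(\vpi_i,\dv M)$. We shall use four known facts.

\medskip\noindent{\bf(F1)} \cite[Lemma 1]{CB} For all modules $L$ and $M$,
\[
\dim\Ext^1(L,M)=[L,M]+[M,L]-(\dv L,\dv M)=\dim\Ext^1(M,L).
\]

\noindent{\bf(F2)} \cite{GLS1,GLS3}, with the conventions of \cite[\S4.1]{GLS5}. Let $x_i(t)$ be the simple
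root subgroups of $N$. There is a function $\vph_M\in\C[N]$, homogeneous of degree $\dv M$, such that the
coefficient of $\prod_kt_k^{a_k}/a_k!$ in $\vph_M(x_{j_1}(t_1)\cdots x_{j_r}(t_r))$ is the Euler
characteristic of the variety of composition series of $M$ whose factors, starting from the bottom, are
$S_{j_1}$ ($a_1$ times), \dots, $S_{j_r}$ ($a_r$ times). It depends constructibly on $M$, and
\[
\vph_{L\oplus M}=\vph_L\vph_M,\qquad \vph_{Q_i}\doteq\De_{\vpi_i,w_0\vpi_i}.
\]

Cutting a composition series in two, we get from this definition the \emph{coproduct formula}
\begin{equation}\label{eq-coprod}
\vph_M(xy)=\int_{U\subseteq M}\vph_U(x)\,\vph_{M/U}(y),\qquad(x,y\in N).
\end{equation}
Here $U$ runs over the variety of submodules of $M$. All integrals are taken with respect to the Euler
characteristic, so they are finite linear combinations of values of the integrand.

\medskip\noindent{\bf(F3)} \cite[Theorem 1]{GLS4} If $E$ denotes the middle term of an extension, we have
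the \emph{product formula}
\[
\dim\Ext^1(L,M)\cdot\vph_L\vph_M=\int_{\PP\Ext^1(L,M)}\vph_E+\int_{\PP\Ext^1(M,L)}\vph_E .
\]

\noindent{\bf(F4)} \cite{Lu,GLS1} Let $\La_\nu$ be the variety of module structures on a graded space of
dimension vector $\nu$. For an irreducible component $Z$ of $\La_\nu$, let $\vph_Z$ be the generic value of
$\vph_M$ on $Z$. The $\vph_Z$ form a basis of $\C[N]_\nu$, the \emph{dual semicanonical basis}. The orbit of
$M$ is open in $\La_\nu$ if and only if $M$ is \emph{rigid}, that is, $\Ext^1(M,M)=0$
\cite[Corollary 3.15]{GLS2}.

\subsection{}\label{ss-torsion}
The following construction of torsion pairs is taken from \cite[\S3]{BKT}. Fix $\lambda=\sum_ic_i\vpi_i$,
where the $c_i$ are positive real numbers, linearly independent over $\mathbb{Q}$. The linear form
$\theta_w=(w^{-1}\lambda,-)$ is injective on the root lattice. It is negative on the roots of $N(w)$ and
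positive on the roots of $N'(w)$. Write $\theta_w(M)=\theta_w(\dv M)$, and define full subcategories
\begin{align*}
\CC_w&=\{M\mid\theta_w(M/U)<0\text{ for all submodules }U\ne M\},\\
\CC^w&=\{M\mid\theta_w(U)>0\text{ for all submodules }U\ne0\},\\
\CC_{v,w}&=\CC^v\cap\CC_w .
\end{align*}
These define open subsets of each $\La_\nu$, since having a submodule of a given dimension vector is a
closed condition.

Every module $M$ has a \emph{unique} submodule $t_wM$ on which $\theta_w$ is minimal. Indeed, if $U$ and $U'$
are two such submodules, then $U+U'$ is a third, because
$\theta_w(U+U')+\theta_w(U\cap U')=\theta_w(U)+\theta_w(U')$. All three have the same dimension vector, so
they are equal. Put $f_wM=M/t_wM$. By uniqueness, $t_wM\in\CC_w$ and $f_wM\in\CC^w$. Moreover
$\Hom(\CC_w,\CC^w)=0$, since $\theta_w$ would be both negative and positive on a non-zero image.

Thus $(\CC_w,\CC^w)$ is a torsion pair with torsion radical $t_w$. In particular both classes are closed
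under extensions, $\CC_w$ is closed under quotients, and $\CC^w$ is closed under submodules.

\subsection{}
The function $\vph_M$ detects $t_wM$. Extreme terms of coproducts are used in the same spirit in
\cite{BKK} for polytopes, and in \cite{KKOP} for quiver Hecke algebras. Given $0\neq F\in\C[N]$, decompose
$F(xy)$ according to the degree $\nu$ in $x$. We call \emph{$w$-leading term} of $F$ the non-zero component
for which $\theta_w(\nu)$ is smallest.

\begin{Lem}\label{lem-lead}
We have $\vph_M\ne0$, and the $w$-leading term of $\vph_M$ is $\vph_{t_wM}(x)\,\vph_{f_wM}(y)$.
\end{Lem}

\proof
By (\ref{eq-coprod}), the component of degree $\nu$ is zero if $M$ has no submodule of dimension vector
$\nu$. If $M$ has exactly one such submodule $U$, this component is $\vph_U(x)\vph_{M/U}(y)$. First let
$U\simeq S_i^a$ be a non-zero isotypic component of the socle. Since $\vph_U(x_i(t))=t^a$, induction on
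$\dim M$ gives $\vph_M\ne0$. Then let $U=t_wM$.
\cqfd

Put $I_{i,w}=t_wQ_i$ and $J_{i,w}=f_wQ_i$, with direct sums $I_w=t_wQ$ and $J_w=f_wQ$. The module
$P_{v,w}=f_vI_w$ lies in $\CC_{v,w}$.

\begin{Prop}\label{prop-minors}
We have $\dv I_{i,w}=\vpi_i-w^{-1}\vpi_i$. If $v\le w$, then $\vph_{P_{v,w}}\doteq D_{v,w}$.
\end{Prop}

\proof
Let $v\le w$, and expand $\De_{\vpi_i,w^{-1}\vpi_i}(xy)$ by matrix multiplication in $L(\vpi_i)$. A basis
vector of weight $\mu$ contributes a term of degree $\vpi_i-\mu$ in $x$. The number $\theta_v(\vpi_i-\mu)$ is
smallest when $(\lambda,v\mu)$ is largest, that is, for $\mu=v^{-1}\vpi_i$. The corresponding term is
\[
\De_{\vpi_i,v^{-1}\vpi_i}(x)\,\De_{v^{-1}\vpi_i,w^{-1}\vpi_i}(y).
\]
It is non-zero because $D_{e,v}$ and $D_{v,w}$ are non-zero, so it is the $v$-leading term. By
Lemma~\ref{lem-lead}, if $\vph_M\doteq\De_{\vpi_i,w^{-1}\vpi_i}$ then
\[
\vph_{t_vM}\doteq\De_{\vpi_i,v^{-1}\vpi_i},\qquad
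\vph_{f_vM}\doteq\De_{v^{-1}\vpi_i,w^{-1}\vpi_i}.
\]
Apply this first to $M=Q_i$ and the pair $w\le w_0$. We get $\vph_{I_{i,w}}\doteq\De_{\vpi_i,w^{-1}\vpi_i}$,
whence the dimension vector. Then apply it to $M=I_{i,w}$ and the pair $v\le w$, and multiply over $i$.
\cqfd

\subsection{}
Next we show that $I_w$ generates $\CC_w$ and that $J_w$ cogenerates $\CC^w$. Applying $\Hom(M,-)$ to
$0\to I_{i,w}\to Q_i\to J_{i,w}\to0$ gives
\[
[M,I_{i,w}]-\dim\Ext^1(M,I_{i,w})=(\vpi_i,\dv M)-[M,J_{i,w}].
\]
By (F1), the left-hand side equals $(\dv I_{i,w},\dv M)-[I_{i,w},M]$. So Proposition~\ref{prop-minors}
yields, for every module $M$,
\begin{equation}\label{eq-hom}
[M,J_{i,w}]-[I_{i,w},M]=(w^{-1}\vpi_i,\dv M),\qquad(i\in I).
\end{equation}
Formulas of this kind go back to \cite{BK}. As the $w^{-1}\vpi_i$ form a basis, the left-hand sides of
(\ref{eq-hom}) determine $\dv M$.

\begin{Lem}\label{lem-gen}
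\begin{itemize}
\item[(a)] Every $M\in\CC^w$ embeds in some $J_w^m$.
\item[(b)] Every $M\in\CC_w$ fits in an exact sequence $0\to K\to I_w^m\to M\to0$ with $K\in\CC_w$.
\end{itemize}
\end{Lem}

\proof
(a) Let $M'$ be the image of the map $M\to J_w^m$ given by a basis of $\Hom(M,J_w)$. Then
$[M',J_{i,w}]=[M,J_{i,w}]$. Also $[I_{i,w},M']=0=[I_{i,w},M]$, since $M$ and $M'$ lie in $\CC^w$. By
(\ref{eq-hom}), $\dv M'=\dv M$, so the map is injective.

(b) In the same way, the map $I_w^m\to M$ given by a basis of $\Hom(I_w,M)$ is surjective. Let $K$ be its
kernel. By construction $[I_{i,w},-]$ is additive on the resulting exact sequence. By (\ref{eq-hom}), so is
$[-,J_{i,w}]$, which vanishes on $I_w^m$. Hence $\Hom(K,J_w)=0$, and $f_wK=0$ by (a).
\cqfd

\begin{remark}
{\rm The module called $I_w$ in \cite{Le} is also a direct sum of submodules of the $Q_i$, with dimension
vectors $\vpi_i-w^{-1}\vpi_i$. By the uniqueness in \S\ref{ss-torsion} it is our $I_w$. So
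Lemma~\ref{lem-gen} shows that our categories are those of \cite{Le}.}
\end{remark}

\subsection{}\label{ss-BIRS}
Let $\B$ be a full subcategory of $\md(\La)$, closed under extensions and direct summands. A \emph{left
$\B$-approximation} of $M$ is a map from $M$ to an object of $\B$ through which every map from $M$ to an
object of $\B$ factors. Right approximations are defined dually, and $\B$ is \emph{functorially finite} if
every module has both. An object $P$ is \emph{projective in $\B$} if $\Ext^1(P,\B)=0$. An object $T$ of $\B$ is
\emph{cluster-tilting} if the $M\in\B$ with $\Ext^1(T,M)=0$ are exactly the objects of $\add(T)$, the category
of direct summands of powers of $T$. It is \emph{basic} if its indecomposable summands are pairwise
non-isomorphic.

\begin{Thm}[{\cite[Theorem II.3.1]{BIRS}}]\label{thm-BIRS}
If $\B$ is functorially finite, then it is a stably $2$-Calabi-Yau Frobenius category with a \emph{cluster
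structure}. This means that cluster-tilting objects exist, and that the following holds for each basic one
$T=T_1\oplus\cdots\oplus T_n$ and each non-projective summand $T_k$.
\begin{itemize}
\item[(a)] There is a unique indecomposable $T_k^*\not\simeq T_k$ such that $\mu_kT=(T/T_k)\oplus T_k^*$ is
cluster-tilting. There are exact sequences $0\to T_k^*\to E\to T_k\to0$ and $0\to T_k\to E'\to T_k^*\to0$
whose maps are minimal $\add(T/T_k)$-approximations.
\item[(b)] The quiver $\Gamma_T$ of $\End(T)$, with the arrows between projective summands removed, has no loop
and no $2$-cycle. The quiver $\Gamma_{\mu_kT}$ is its Fomin-Zelevinsky mutation at $k$.
\end{itemize}
\end{Thm}

In the next proof, the pushout construction is that of \cite{AS}, and the passage from $I_w$ to $P_{v,w}$
follows \cite[\S3.5]{Le} and \cite{Ka}.

\begin{Prop}\label{prop-cat}
The category $\CC_{v,w}$ is functorially finite, so it is Frobenius and has a cluster structure. Its projective
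objects are those of $\add(P_{v,w})$.
\end{Prop}

\proof
Given a module $M$, choose a surjection $F\to M$ with $F$ projective, and let $F\to I_w^m$ be given by a basis
of $\Hom(F,I_w)$. The pushout $Y$ of these two maps is a quotient of $I_w^m$, so $Y\in\CC_w$. Consider a map
$M\to L$ with $L\in\CC_w$. By Lemma~\ref{lem-gen}(b), the composite $F\to L$ lifts to a power of $I_w$, hence
factors through $F\to I_w^m$. So $M\to L$ factors through $Y$. If moreover $L\in\CC^v$, it factors through
$f_vY\in\CC_{v,w}$. Thus $M\to f_vY$ is a left $\CC_{v,w}$-approximation. Dually, Lemma~\ref{lem-gen}(a) gives
a right $\CC^v$-approximation $Y'\to M$, and $t_wY'\to M$ is a right $\CC_{v,w}$-approximation.

Now let $M\in\CC_{v,w}$. The exact sequences
\begin{gather*}
0=\Hom(M,J_w)\to\Ext^1(M,I_w)\to\Ext^1(M,Q)=0,\\
0=\Hom(t_vI_w,M)\to\Ext^1(P_{v,w},M)\to\Ext^1(I_w,M)
\end{gather*}
and (F1) show that $P_{v,w}$ is projective in $\CC_{v,w}$. For the converse, take the sequence of
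Lemma~\ref{lem-gen}(b). As $M\in\CC^v$, the submodule $t_v(I_w^m)$ lies in $K$, so it equals $t_vK$. We obtain
an exact sequence $0\to f_vK\to P_{v,w}^m\to M\to0$ in $\CC_{v,w}$, which splits if $M$ is projective.
\cqfd

\section{From categories to cluster algebras}\label{s-alg}

From now on $v\le w$. Let $S(\CC_{v,w})$ be the linear span of the $\vph_M$ with $M\in\CC_{v,w}$.

\subsection{}
The vector bundle in the next proof comes from \cite[\S4]{BKT}, and the last step from
\cite[Proposition 4.2]{Le}.

\begin{Prop}\label{prop-span}
We have $S(\CC_{v,w})=A_{v,w}$. A basis of this ring is formed by the $\vph_Z$ for which $Z$ meets $\CC_{v,w}$.
\end{Prop}

\proof
A homogeneous function of degree $\nu$ with $\theta_w(\nu)<0$ vanishes on $N'(w)$. So if $M\in\CC_w$ and
$y\in N'(w)$, only $U=M$ contributes to (\ref{eq-coprod}), and $\vph_M\in\C[N]^{N'(w)}$. Likewise
$\vph_M\in{}^{N(w)}\C[N]$ if $M\in\CC^w$. In particular $S(\CC_{v,w})\subseteq A_{v,w}$.

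Let $z_\nu$ be the number of components of $\La_\nu$. Let $a_\nu$ and $b_\nu$ be the numbers of those which
meet the open sets $\CC_w$ and $\CC^w$. Let $\bar a_\nu$ and $\bar b_\nu$ be the dimensions of
$\C[N]^{N'(w)}$ and ${}^{N(w)}\C[N]$ in degree $\nu$. By (F4), the previous paragraph and (\ref{eq-NN}),
\begin{equation}\label{eq-count}
a_\nu\le\bar a_\nu,\qquad b_\nu\le\bar b_\nu,\qquad
z_\nu=\sum_{\nu'+\nu''=\nu}\bar a_{\nu'}\bar b_{\nu''}.
\end{equation}

We claim that $z_\nu\le\sum a_{\nu'}b_{\nu''}$. Let $M'=(m'_a)\in\La_{\nu'}$ and $M''=(m''_a)\in\La_{\nu''}$.
The matrices $\left(\begin{smallmatrix}m'_a&y_a\\0&m''_a\end{smallmatrix}\right)$ define a module if and only if
$(y_a)$ lies in the kernel of the linear map
\[
(y_a)\longmapsto\Big(\sum_{t(a)=i}\varepsilon(a)\,(m'_ay_{a^*}+y_am''_{a^*})\Big)_{i\in I}.
\]
Its transpose for the trace pairing is $(g_i)\mapsto\big(\varepsilon(a)(g_{t(a)}m'_a-m''_ag_{s(a)})\big)_a$,
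whose kernel is $\Hom(M',M'')$. So the map is surjective when $M'\in\CC_w$ and $M''\in\CC^w$. For components
$Z'$ meeting $\CC_w$ and $Z''$ meeting $\CC^w$, these modules therefore form a vector bundle over
$(Z'\cap\CC_w)\times(Z''\cap\CC^w)$. The union of their orbits is an irreducible subset of $\La_\nu$. Every $M$
is an extension of $f_wM$ by $t_wM$, so these $\sum a_{\nu'}b_{\nu''}$ irreducible subsets cover $\La_\nu$. This
proves the claim.

Comparing with (\ref{eq-count}), we get $a_{\nu'}b_{\nu''}=\bar a_{\nu'}\bar b_{\nu''}$ for all $\nu',\nu''$.
Taking $\nu''=0$ or $\nu'=0$ gives $a_\nu=\bar a_\nu$ and $b_\nu=\bar b_\nu$. Hence $\C[N]^{N'(w)}$ is spanned
by the $\vph_Z$ with $Z$ meeting $\CC_w$. Replacing $w$ by $v$, we see that ${}^{N(v)}\C[N]$ is spanned by the
$\vph_Z$ with $Z$ meeting $\CC^v$. These are two subsets of one basis, so $A_{v,w}$ is spanned by their
intersection. Finally, if $Z$ meets both open sets, its generic point lies in $\CC_{v,w}$, and
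$\vph_Z\in S(\CC_{v,w})$.
\cqfd

\subsection{}
We come to the rank. An induction on the dimension of $\Ext^1$, driven by a product formula, was used by Caldero
and Keller for cluster categories \cite{CK}. Explicit Laurent expansions of the $\vph_M$ are given in
\cite{GLS7}, but their existence is all that we need.

\begin{Prop}\label{prop-rank}
Let $T=T_1\oplus\cdots\oplus T_n$ be any basic cluster-tilting object of $\CC_{v,w}$. The functions
$\vph_{T_1},\dots,\vph_{T_n}$ are algebraically independent, and
\[
\C[\vph_{T_1},\dots,\vph_{T_n}]\subseteq S(\CC_{v,w})\subseteq\C[\vph_{T_1}^{\pm1},\dots,\vph_{T_n}^{\pm1}].
\]
Consequently $n=\dim\RR_{v,w}$.
\end{Prop}

\proof
The monomials in the $\vph_{T_k}$ are the functions $\vph_M$ with $M\in\add(T)$, and distinct monomials come
from non-isomorphic rigid modules. By (F4) they are distinct elements of a basis. This gives the independence
and the first inclusion.

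Let $M\in\CC_{v,w}$. We show by induction on $d(M)=\dim\Ext^1(T,M)$ that $\vph_M$ is a Laurent polynomial in
the $\vph_{T_k}$. If $d(M)=0$, then $M\in\add(T)$. Otherwise choose $k$ with $\Ext^1(T_k,M)\ne0$. By (F3),
$\vph_{T_k}\vph_M$ is a linear combination of functions $\vph_E$, where $E\in\CC_{v,w}$ is the middle term of a
non-split sequence
\[
0\to M\to E\to T_k\to0\qquad\text{or}\qquad0\to T_k\to E\to M\to0 .
\]
Since $T$ is rigid, we get respectively an exact sequence
\begin{gather*}
\Hom(T,T_k)\to\Ext^1(T,M)\to\Ext^1(T,E)\to0,\\
\Hom(T_k,T)\to\Ext^1(M,T)\to\Ext^1(E,T)\to0 .
\end{gather*}
The first arrow is non-zero, because $T_k$ is a summand of $T$ and the extension does not split. Using (F1) in
the second case, we find $d(E)<d(M)$, and the induction goes through.

Thus $S(\CC_{v,w})$ has fraction field $\C(\vph_{T_1},\dots,\vph_{T_n})$. By Propositions~\ref{prop-geom}
and~\ref{prop-span}, this is the function field of $\RR_{v,w}$.
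\cqfd

\subsection{}\label{ss-seeds}
Fix any basic cluster-tilting object of $\CC_{v,w}$, and call \emph{reachable} the objects obtained from it by
sequences of mutations. Let $R(\CC_{v,w})\subseteq S(\CC_{v,w})$ be the algebra generated by the $\vph_{T_k}$
with $T$ reachable.

We recall from \cite{GLS2,BIRS} why this is a cluster algebra. By Proposition~\ref{prop-rank}, each pair
$(\Gamma_T,(\vph_{T_k}))$ is a seed, in which we freeze the projective summands. Take the sequences of
Theorem~\ref{thm-BIRS}(a). As $\Gamma_T$ has no loop at $k$, every non-invertible endomorphism of $T_k$ factors
through $E$. So $\Ext^1(T_k,T_k^*)$, which is the cokernel of $\Hom(T_k,E)\to\End(T_k)$, has dimension $1$.
For the same reason, the multiplicities of $T_j$ in $E$ and $E'$ are the numbers of arrows between $j$ and $k$
in the two directions. Now (F3) reads
\[
\vph_{T_k}\vph_{T_k^*}=\vph_E+\vph_{E'},
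\]
and this is the exchange relation. By Theorem~\ref{thm-BIRS}(b), mutation of objects is therefore mutation of
seeds.

\subsection{}\label{ss-finite}
For the finite case we quote \cite[Theorems 2.10, 4.1 and Corollary 2.38]{AIR}. In a Hom-finite Krull-Schmidt
$2$-Calabi-Yau triangulated category with a cluster-tilting object, every rigid object lies in $\add(T)$ for some
cluster-tilting $T$. If there are only finitely many basic cluster-tilting objects, any two of them are connected
by mutations.

\begin{Prop}\label{prop-finite}
If $\CC_{v,w}$ has finitely many indecomposable objects up to isomorphism, then $R(\CC_{v,w})=S(\CC_{v,w})$.
\end{Prop}

\proof
Let $Z$ be a component meeting $\CC_{v,w}$. Its dense open subset $Z\cap\CC_{v,w}$ is a finite union of orbits,
so one of them is dense in $Z$, and thus open in the module variety. By (F4), $\vph_Z=\vph_M$ with
$M\in\CC_{v,w}$ rigid. The results just quoted, applied to the stable category of $\CC_{v,w}$, show that
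$M\in\add(T)$ for a reachable $T$. Hence $\vph_Z\in R(\CC_{v,w})$, and Proposition~\ref{prop-span} concludes.
\cqfd

\subsection{}
Here is the complete statement, of which Theorem~\ref{thm-intro} is a summary.

\begin{Thm}\label{thm-main}
Let $v\le w$, and put $M_{v,w}=\{\vph_P\mid P\text{ projective in }\CC_{v,w}\}$.
\begin{itemize}
\item[(i)] The category $\CC_{v,w}$ is Frobenius, and $S(\CC_{v,w})={}^{N(v)}\C[N]^{N'(w)}$.
\item[(ii)] Inverting $M_{v,w}$ in $S(\CC_{v,w})$ yields a ring isomorphic to $\C[\RR_{v,w}]$.
\item[(iii)] The category $\CC_{v,w}$ has a cluster structure. For every initial cluster-tilting object,
$R(\CC_{v,w})$ is a cluster algebra, and $M_{v,w}$ is its set of frozen monomials. So
$R(\CC_{v,w})[M_{v,w}^{-1}]$ is isomorphic to a cluster subalgebra $\tR_{v,w}$ of $\C[\RR_{v,w}]$.
\item[(iv)] Every cluster has $\dim\RR_{v,w}=\ell(w)-\ell(v)$ elements, frozen variables included.
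\item[(v)] If $\CC_{v,w}$ has finitely many indecomposable objects up to isomorphism, then
$R(\CC_{v,w})=S(\CC_{v,w})$ and $\tR_{v,w}=\C[\RR_{v,w}]$.
\end{itemize}
\end{Thm}

\proof
Part (i) is given by Propositions~\ref{prop-cat} and~\ref{prop-span}. The projective objects form
$\add(P_{v,w})$, so inverting $M_{v,w}$ amounts to inverting $\vph_{P_{v,w}}\doteq D_{v,w}$
(Proposition~\ref{prop-minors}). Hence (ii) follows from (i) and Proposition~\ref{prop-geom}. Every
indecomposable projective object is a summand of every cluster-tilting object, so (iii) follows from (ii),
Proposition~\ref{prop-cat} and \S\ref{ss-seeds}. Part (iv) is Proposition~\ref{prop-rank}, and (v) follows from
(ii) and Proposition~\ref{prop-finite}.
\cqfd

\section{An example}\label{s-ex}

Take $G=SL(4)$, $v=s_2$ and $w=w_0s_2$, a pair considered in \cite[\S3.5]{Le}. Here $\dim\RR_{v,w}=4$. The
dimension vectors of Proposition~\ref{prop-minors} show that $I_w=Q_1\oplus\operatorname{rad}Q_2\oplus Q_3$ and
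$I_v=S_2$. Hence
\[
P_{v,w}=Q_1\oplus(S_1\oplus S_3)\oplus Q_3 .
\]
This matches the factorization of $D_{v,w}$ into ordinary minors of a unitriangular matrix:
\[
D_{v,w}\doteq\De_{1,4}\,\De_{13,24}\,\De_{123,234}=\De_{1,4}\,(\De_{1,2}\,\De_{3,4})\,\De_{123,234}.
\]
By Proposition~\ref{prop-rank}, a basic cluster-tilting object has four summands, so it is $P_{v,w}$. Therefore
$\CC_{v,w}=\add(P_{v,w})$, and $\C[\RR_{v,w}]$ is the ring of Laurent polynomials in these four minors.

\section*{Main notation}

\begin{itemize}
\item[\S1.1] $G$, $N$, $W$, $X$, $p_w$, $C_w$, $C^w$, $\RR_{v,w}$.
\item[\S2.1] $N(w)$, $N'(w)$, $A_{v,w}$, $\De_{\gamma,\delta}$, $\doteq$, $D_{v,w}$.
\item[\S3.1] $\La$, $S_i$, $Q_i$, $[L,M]$, $\vph_M$, $\La_\nu$, $\vph_Z$.
\item[\S3.2] $\theta_w$, $\CC_w$, $\CC^w$, $\CC_{v,w}$, $t_w$, $f_w$.
\item[\S3.3] $I_{i,w}$, $J_{i,w}$, $I_w$, $J_w$, $P_{v,w}$.
\item[\S4] $S(\CC_{v,w})$, $R(\CC_{v,w})$, $M_{v,w}$, $\tR_{v,w}$.
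\end{itemize}

\end{document}
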